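\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}

\title{A universality theorem for the coefficients of $\widetilde{R}$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the nonzero coefficients of an $\Rt$-polynomial of the symmetric group need not be unimodal, and that in fact every finite sequence of integers appears consecutively among such coefficients, up to an increasing affine map.
\end{abstract}

\maketitle

\section{Introduction}

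Several sequences that were expected to be log-concave have lately turned out not even to be unimodal. Two examples are the numbers of flats of each rank in a matroid \cite{DLW} and the coefficients of the Kazhdan--Lusztig polynomial of a matroid \cite{CL}.

Brenti \cite{Brenti98} conjectured log-concavity for the nonzero coefficients of the $\Rt$-polynomials of the symmetric group. Gaetz \cite{Gaetz} refuted this with a pair of permutations in $S_{14}$. That example violates one log-concavity inequality and is still unimodal.

Here we show that unimodality fails as well, and that the coefficients can be given any local pattern and any limit shape. The main step is to realize the independence polynomial of every bipartite graph by an $\Rt$-polynomial. We also determine all possible values of the top three coefficients, which shows that the word ``bipartite'' cannot be omitted.

\section{On unimodality for \texorpdfstring{$\Rt$}{R-tilde}-polynomials}

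Let $u\le v$ in the Bruhat order of $S_n$, and put $\ell=\ell(v)-\ell(u)$. The $R$-polynomial of Kazhdan and Lusztig \cite{KL} can be written as $R_{u,v}(q)=q^{\ell/2}\Rt_{u,v}(q^{1/2}-q^{-1/2})$, where
\[
\Rt_{u,v}(q)=\sum_{j\ge0}c_j(u,v)\,q^{\ell-2j},\qquad c_j(u,v)\in\mathbb N,\quad c_0(u,v)=1;
\]
see \cite[\S5.3]{BB}. Brenti's conjecture \cite[Conj.~7.1]{Brenti98}, later stated for all finite Coxeter groups \cite[Conj.~2.4]{BrentiOpen}, was that
\[
Q_{u,v}(q)=\sum_i a_iq^i\coloneqq\sum_j c_j(u,v)\,q^{\lfloor \ell/2\rfloor-j}
\]
always satisfies $a_i^2\ge a_{i-1}a_{i+1}$. The counterexample in $S_{14}$ has $(a_5,a_6,a_7)=(1,11,123)$. Counterexamples in type $H_4$, due to Gaetz, Eberhardt and others, are also reported in \cite{Gaetz}. Our main result is the following.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] For any integers $b_0,\dots,b_m$ there are permutations $u<v$ in some $S_n$ and integers $k$, $C>0$ and $C'$ such that the coefficients of $Q_{u,v}$ satisfy
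\[
a_{k+i}=Cb_i+C'>0\qquad(0\le i\le m).
\]
\item[(b)] For any continuous $f\colon\RR\to[0,\infty)$ of compact support and any $\varepsilon>0$ there are permutations $u<v$ in some $S_n$, an integer $k$, and reals $C,\varsigma>0$ such that
\[
\left|\frac{a_i}{C}-f\Big(\frac{i-k}{\varsigma}\Big)\right|<\varepsilon\qquad\text{for all }i\in\ZZ.
\]
\end{enumerate}
\end{theorem}

Thus consecutive coefficients can be in any prescribed relative order, ties included, and $Q_{u,v}$ can have arbitrarily many peaks separated by arbitrarily deep valleys. The same holds in types $B$ and $D$, which contain all symmetric groups as standard parabolic subgroups.

For a graph $G$, let $I_G(x)=\sum_j i_j(G)x^j$, where $i_j(G)$ is the number of independent sets of size $j$. All our examples come from the next theorem.

\begin{theorem}\label{thm:graph}
Let $G$ be a nonempty bipartite graph with $\iota$ isolated vertices, and let $n=2|V(G)|+2|E(G)|+\iota$. There are explicit $u<v$ in $S_n$ with $c_j(u,v)=i_j(G)$ for all $j$.
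\end{theorem}

This was suggested by the formula of Lam and Speyer \cite[Prop.~3.9]{LS}, which counts the points of an acyclic cluster variety in terms of independent sets. Our proof uses no geometry. Since counting independent sets in bipartite graphs is $\#\mathrm P$-complete \cite{PB}, the construction also shows that computing $\Rt_{u,v}$ from $u$ and $v$ is $\#\mathrm P$-hard.

\begin{example}\label{ex:BK}
For $a<b$, attach a leaf to each of the $a$ vertices on one side of $K_{a,b-a}$. This graph, introduced by Bhattacharyya and Kahn \cite{BK}, has $i_j=(2^j-1)\binom aj+\binom bj$. They computed that $i_{67}>i_{74}<i_{79}$ when $(a,b)=(100,159)$. So some $Q_{u,v}$ for $S_{12518}$ is not unimodal.

Taking $b=a+2$ instead gives $u<v$ in $S_{10a+4}$ for which the three lowest nonzero coefficients of $Q_{u,v}$ are
\[
1,\qquad a+2,\qquad 2^a+\tbinom{a+2}{2}-1.
\]
Hence $a_{i-1}a_{i+1}/a_i^2$ can be exponentially large in $n$.
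\end{example}

Bhattacharyya and Kahn also indicate how to obtain many local maxima, and we borrow their device of balancing powers of $1+x$ against powers of $1+2x$. For general graphs, the entire sequence $i_1,i_2,\dots$ can be put in any order \cite{AMSE}, even with ties \cite{BGHW}. One might therefore hope to extend Theorem~\ref{thm:graph} to all graphs, and to prescribe the order of all non-leading coefficients of $Q_{u,v}$ at once. Both are impossible.

\begin{theorem}\label{thm:top}
A pair $(c_1,c_2)\in\mathbb N^2$ equals $(c_1(u,v),c_2(u,v))$ for some permutations $u\le v$ if and only if
\[
\left\lfloor\frac{(c_1-1)^2}{4}\right\rfloor\le c_2\le\binom{c_1}{2}.
\]
Moreover, $c_j(u,v)=0$ for $j>c_1(u,v)$.
\end{theorem}

In particular, the independence polynomial $1+3x$ of a triangle is not realized, and $c_1<c_2$ whenever $Q_{u,v}$ has at least eight nonzero coefficients. We do not characterize the full set of polynomials $Q_{u,v}$, nor find the least $n$ for which unimodality fails.

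Theorems~\ref{thm:graph}, \ref{thm:main} and \ref{thm:top} are proved in Sections~\ref{sec:graph}, \ref{sec:shape} and \ref{sec:top}, respectively.

\section{On the descent recurrence}

Write $s_i=(i,i+1)$, $[j]=\{1,\dots,j\}$ and $w[i]=\{w(1),\dots,w(i)\}$. For $u,v\in S_n$ put
\[
h_{u,v}(i,j)=|u[i]\cap[j]|-|v[i]\cap[j]|\qquad(0\le i,j\le n).
\]
Then $u\le v$ if and only if $h_{u,v}\ge0$ everywhere \cite[Thm.~2.1.5]{BB}. Multiplying $u$ or $v$ by $s_i$ on the right affects only row $i$ of this array, and multiplying by $s_j$ on the left affects only column $j$. We also use the lifting property \cite[Prop.~2.2.7]{BB}: if $w\le v$ and the simple reflection $t$ satisfies $tv<v$ and $tw>w$, then $w\le tv$ and $tw\le v$.

Let $F_{u,v}(x)=\sum_jc_j(u,v)x^j$ if $u\le v$, and $F_{u,v}=0$ otherwise. For a simple reflection $s$ with $vs<v$, the usual recurrence \cite[\S5.3]{BB} reads
\begin{equation}\label{eq:rec}
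F_{u,v}=\begin{cases}F_{us,vs}&\text{if }us<u,\\ F_{u,vs}+xF_{us,vs}&\text{if }us>u.\end{cases}
\end{equation}
It also holds with $s$ acting on the left. By induction, $F$ is multiplicative under direct sums: $F_{u\oplus u',v\oplus v'}=F_{u,v}F_{u',v'}$.

Inequalities like the next one go back to Brenti. We give the proof because its three cases are needed again in Section~\ref{sec:top}.

\begin{lemma}\label{lem:mono}
If $s$ is a simple reflection and $w\in\{us,su\}$ satisfies $w>u$, then $F_{w,v}\le F_{u,v}$ coefficientwise for all $v$.
\end{lemma}

\begin{proof}
By symmetry let $w=us$. We induct on $\ell(v)$, the case $v=\id$ being clear. Let $t$ be a left descent of $v$. The pairs of values inverted in $w$ are those inverted in $u$ and one more. So one of the following holds.
\begin{enumerate}
\item[(i)] $tu=w$. Then $F_{w,v}=F_{u,tv}$ and $F_{u,v}=F_{u,tv}+xF_{w,tv}$.
\item[(ii)] $tu<u$ and $tw<w$. Then $F_{u,v}=F_{tu,tv}$ and $F_{w,v}=F_{tw,tv}$.
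\item[(iii)] $tu>u$ and $tw>w$. Then $F_{u,v}=F_{u,tv}+xF_{tu,tv}$ and $F_{w,v}=F_{w,tv}+xF_{tw,tv}$.
\end{enumerate}
Case (i) is immediate. In the other two, $tw=(tu)s>tu$ and induction applies.
\end{proof}

\section{On realizing bipartite graphs}\label{sec:graph}

The recurrence gives $F_{123,321}=1+x$ and $F_{1234,3421}=1+2x$, which realize $K_1$ and $K_2$. By multiplicativity, we may therefore assume that $G$ is connected with at least three vertices. Identify its sides with $A=[p]$ and $B=[p']$, and its edge set with $E\subseteq A\times B$.

We first build a pair $u\le v_0$ with $F_{u,v_0}=1$. (Other large intervals with this property are studied in \cite{ELPSW,GKS}.) We then multiply $v_0$ by one simple reflection for each vertex, on the right for $A$ and on the left for $B$.

A finite subset of $\ZZ^2$, drawn in matrix coordinates, defines a permutation as follows. Number its points row by row from the top, going from right to left within each row; these numbers are the \emph{positions}. Number them also column by column from the left, going upwards within each column; these are the \emph{values}. The permutation sends the position of each point to its value. Transposing the set inverts the permutation.

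Let $u$ and $v_0$ be the permutations defined by the following sets $\mathcal U$ and $\mathcal V$.
\[
\begin{array}{l|l|l}
&\text{points of }\mathcal U&\text{points of }\mathcal V\\ \hline
a\in A&(2a-1,0),\ (2a,2p'+1)&(2a,0),\ (2a-1,2p'+1)\\
b\in B&(0,2b-1),\ (2p+1,2b)&(0,2b),\ (2p+1,2b-1)\\
(a,b)\in E&(2a-1,2b),\ (2a,2b-1)&(2a-1,2b-1),\ (2a,2b)
\end{array}
\]
Both lie in $S_n$ with $n=2(p+p'+|E|)$, and exchanging $A$ with $B$ inverts both. The two sets have equally many points in each row and in each column. Hence a row has the same positions, and a column the same values, for $u$ as for $v_0$.

For $0\le b\le p'+1$, call the set of values in columns $2b-1$ and $2b$ \emph{band} $b$. Suppose $b\in B$ has neighbors $a_1<\dots<a_d$. We write $l_d<\dots<l_0<r_d<\dots<r_0$ for the values in its band. They are assigned as follows, where $1\le k\le d$.
\begin{equation}\label{eq:band}
\begin{array}{c|cccc}
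\text{row}&0&2a_k-1&2a_k&2p+1\\ \hline
\mathcal U&l_0&r_{k-1}&l_k&r_d\\
\mathcal V&r_0&l_{k-1}&r_k&l_d
\end{array}
\end{equation}

\begin{lemma}\label{lem:base}
We have $F_{u,v_0}=1$. In particular, $u\le v_0$.
\end{lemma}

\begin{proof}
Record a pair of permutations $(w,w')$ as the list of \emph{arcs} $(w(i),w'(i))$, $1\le i\le n$. By \eqref{eq:rec}, the following moves preserve $F_{w,w'}$.
\begin{enumerate}
\item[(M1)] Exchange two adjacent arcs, one of which is smaller than the other in both entries.
\item[(M2)] Replace arcs $(\alpha,\beta),(\alpha',\beta')$ in positions $i,i+1$ by $(\alpha,\beta'),(\alpha',\beta)$, provided some $j$ satisfies $\alpha,\beta'\le j<\alpha',\beta$ and $h_{w,w'}(i-1,j)=0$.
\end{enumerate}
Indeed, in (M2) the second term of \eqref{eq:rec} vanishes because $h_{ws_i,w's_i}(i,j)=-1$.

Start from $(u,v_0)$. Call an arc \emph{internal} if its entries lie in the same band. The arcs from rows $0$ and $2p+1$ are internal. We make the others internal, treating $a=1,\dots,p$ in turn.

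Let $b_1<\dots<b_d$ be the neighbors of $a$, and set $b_0=0$ and $b_{d+1}=p'+1$. Rows $2a-1$ and $2a$ contribute arcs $X_d,\dots,X_0,Y_d,\dots,Y_0$. Here $X_k$ has its first entry in column $2b_k$ and its second in column $2b_{k+1}-1$, and $Y_k$ has them the other way around. Arcs with different subscripts can be exchanged by (M1), so we may reorder the list as $X_0,Y_0,\dots,X_d,Y_d$. Now apply (M2) to each pair $X_k,Y_k$ from left to right, taking $j$ to be the largest value in band $b_k$. The move is allowed because all earlier arcs are internal, and it produces two internal arcs.

Next sort the arcs by band using (M1), keeping their order within each band. The pair becomes a direct sum over the bands. In bands $0$ and $p'+1$ each arc has equal entries, so these bands contribute a factor $1$. For $b\in B$ of degree $d$, the arcs in band $b$ are, by \eqref{eq:band},
\[
(l_0,r_0),\ (l_1,l_0),(r_0,r_1),\ \dots,\ (l_d,l_{d-1}),(r_{d-1},r_d),\ (r_d,l_d).
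\]
Let $(w,w')$ be this pair, regarded in $S_{2d+2}$. In both permutations the $l$'s appear in decreasing order, as do the $r$'s. The value $r_j$ precedes $l_k$ in $w$ exactly when $j\le k-2$, and in $w'$ exactly when $j\le k$. So $w'$ inverts all pairs of values that $w$ does, and $2d+1$ more. Thus $w'=wc$ with $\ell(c)=\ell(w')-\ell(w)=2d+1$.

The arcs form a single cycle, so $c$ is a $(2d+2)$-cycle. A reduced word for $c$ therefore uses each simple reflection exactly once. The left recurrence gives $F_{w,wc}=F_{\id,c}$. Finally $F_{\id,c}=1$, since the second term of \eqref{eq:rec} vanishes each time a letter of $c$ is removed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
For $a\in A$ let $i_a$ be the last position in row $2a-1$, and put $\sigma_a=s_{i_a}$. For $b\in B$ let $j_b$ be the largest value in column $2b-1$, and put $\tau_b=s_{j_b}$. The $\sigma_a$ commute with one another, as do the $\tau_b$. Write $\sigma_S$ and $\tau_T$ for their products over $S\subseteq A$ and $T\subseteq B$, and define
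\[
v=\tau_B\,v_0\,\sigma_A.
\]

We first check that
\begin{equation}\label{eq:add}
\ell(\tau_Tw\sigma_S)=\ell(w)+|S|+|T|\qquad\text{for }w\in\{u,v_0\}.
\end{equation}
The points in positions $i_a,i_a+1$ are $(2a-1,0),(2a,2p'+1)$ in $\mathcal U$. In $\mathcal V$ they are $(2a-1,2b'-1),(2a,2b'')$, where $b'$ and $b''$ are the least and greatest neighbors of $a$. Thus $\sigma_a$ is a right ascent of $w$, and by symmetry $\tau_b$ is a left ascent. Moreover $\tau_b$ remains a left ascent of $w\sigma_S$ unless the two points with values $j_b,j_b+1$ are the two points in positions $i_a,i_a+1$ for some $a$. This never happens in $\mathcal U$. In $\mathcal V$ it would make $a$ and $b$ each other's only neighbor, which we have excluded. This proves \eqref{eq:add}.

Applying \eqref{eq:rec} once for each vertex now gives
\begin{equation}\label{eq:expand}
F_{u,v}=\sum_{S\subseteq A,\ T\subseteq B}x^{|S|+|T|}F_{\tau_Tu\sigma_S,\,v_0}.
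\end{equation}
By \eqref{eq:add} and Lemmas~\ref{lem:mono} and \ref{lem:base}, each $F_{\tau_Tu\sigma_S,v_0}$ is $0$ or $1$. It remains to show that $\tau_Tu\sigma_S\le v_0$ if and only if no edge joins $S$ to $T$.

Fix $a$, and compare the sets $(u\sigma_a)[i_a]$ and $v_0[i_a]$ band by band. Both meet band $0$ in its $a-1$ largest values, and band $p'+1$ in its $a$ largest values. Let $b\in B$ have exactly $k$ neighbors smaller than $a$. If $(a,b)\in E$, then by \eqref{eq:band} both sets meet band $b$ in $\{l_0,\dots,l_k,r_0,\dots,r_k\}$. If $(a,b)\notin E$, the same is true except that the first set omits $r_k$ and the second omits $l_k$. Since $l_k\le l_0=j_b<r_k$, row $i_a$ of $h_{u\sigma_a,v_0}$ is nonnegative, and its entry in column $j_b$ is $0$ if $(a,b)\in E$ and $1$ otherwise.

The other rows agree with those of $h_{u,v_0}$, so $u\sigma_a\le v_0$. By symmetry, $\tau_bu\le v_0$.

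Now consider $h_{\tau_Tu\sigma_S,v_0}$. Apart from the entries at $(i_a,j_b)$ with $a\in S$ and $b\in T$, each of its entries agrees with the corresponding entry of $h_{u,v_0}$, of some $h_{u\sigma_a,v_0}$, or of some $h_{\tau_bu,v_0}$. These are all nonnegative. The set $(u\sigma_a)[i_a]$ contains $j_b$, which comes from row $0$, but not $j_b+1$, which comes from row $2p+1$. So for $a\in S$ and $b\in T$,
\[
h_{\tau_Tu\sigma_S,v_0}(i_a,j_b)=h_{u\sigma_a,v_0}(i_a,j_b)-1.
\]
This is negative exactly when $(a,b)\in E$. Hence \eqref{eq:expand} equals $I_G(x)$.
\end{proof}

\begin{example}
For the path with $A=\{1\}$ and $B=\{1,2\}$, the construction gives
\begin{align*}
u&=[7,3,9,5,1,10,6,2,8,4],\\
v_0&=[9,5,10,7,3,8,4,1,6,2],\\
v=s_3s_7v_0s_5&=[9,5,10,8,7,4,3,1,6,2],
\end{align*}
with $\Rt_{u,v_0}=q^9$ and $\Rt_{u,v}=q^{12}+3q^{10}+q^8$.
\end{example}

\section{On prescribing coefficients}\label{sec:shape}

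The coefficients of $Q_{u,v}$ are those of $F_{u,v}$ in reverse order, and we are free to reverse $(b_i)$ and reflect $f$. By Theorem~\ref{thm:graph}, it is therefore enough to prove Theorem~\ref{thm:main} with independence polynomials of bipartite graphs in place of $Q_{u,v}$. We will approximate the target by a sum of nearly Gaussian sequences. For part (a), we then remove the remaining error by an arithmetic argument.

\subsection{A supply of independence polynomials}
Put $y=x/(1+x)$. For a finite poset $P$, let $J_P(y)=\sum_X y^{|X|}$, summed over the nonempty antichains $X$ of $P$. Note that $J_P$ is additive under ordinal sums. The next construction modifies the bipartite graph that Herzog and Hibi \cite{HH} attach to a poset.

\begin{lemma}\label{lem:supply}
Let $P_1,\dots,P_T$ be posets with at most $N$ elements in total, and let $0\le e_t\le D$ be integers. Then
\[
(1+x)^{N+D}+\sum_{t=1}^T(1+x)^{N+e_t}J_{P_t}(y)
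\]
is the independence polynomial of a bipartite graph.
\end{lemma}

\begin{proof}
Assume $e_1\le\dots\le e_T$, and let $P$ be the ordinal sum of $P_1,\dots,P_T$, from bottom to top. One side of the graph is $P$. The other consists of a copy of $P$, the set $[D]$, and $N-|P|$ isolated vertices. Join $p\in P_t$ to the copies of all $p'\ge p$ in $P$, and to all $j\in[D]$ with $j>e_t$.

Classify independent sets by the antichain $X$ of minimal elements of their intersection with the first side. The empty antichain contributes $(1+x)^{N+D}$. A nonempty $X$ lies in a single $P_t$; let $X^\uparrow$ be the upper set it generates in $P$. The rest of the independent set is then an arbitrary subset of the union of $X^\uparrow\setminus X$, the copy of $P\setminus X^\uparrow$, the set $[e_t]$, and the $N-|P|$ added vertices. So $X$ contributes $x^{|X|}(1+x)^{N+e_t-|X|}$.
\end{proof}

\begin{lemma}\label{lem:digit}
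For positive integers $d$ and $s$ there is a polynomial $E\in\mathbb N[y]$ of degree less than $d$ with the following property. For every integer $0\le\mu\le s^d$, some poset $P$ with $O_d(s)$ elements has $J_P=E+\mu y^d$.
\end{lemma}

\begin{proof}
A disjoint union of $r$ chains of size $t$ has $J=(1+ty)^r-1$. By the Hilbert--Waring theorem \cite{Hilbert}, every $\nu\in\mathbb N$ is a sum of $O_r(1)$ $r$th powers of nonnegative integers. Using ordinal sums, we can thus increase the coefficient of $y^r$ by $\nu$, leaving higher coefficients unchanged, at the cost of $O_r(\nu^{1/r})$ elements.

Start from the empty poset and do this with $r=d$ and $\nu=\mu$. Then take $r=d-1,\dots,1$ in turn. At stage $r$ the poset has at most $K_rs$ elements, for an integer $K_r$ depending only on $r$ and $d$. Its coefficient of $y^r$ is thus at most $(K_rs)^r$. Raise it to exactly this number, which does not depend on $\mu$.
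\end{proof}

\subsection{Approximation}
Fix integers $m\ge0$ and $K\ge1$. Let $z\to\infty$ through the factorials, and set
\begin{gather*}
N=2z^2+9Kz-m-1,\qquad D=10Kz,\qquad k=z^2+9Kz-2m-1,\\
\sigma=\sqrt N/2,\qquad Z=2^{N+D}.
\end{gather*}
The exact forms of $z$, $N$ and $k$ matter only in Lemma~\ref{lem:lattice}. A \emph{block} is a polynomial
\[
(1+x)^{N+b}(1+2x)^a-(1+x)^{N+a+b}=(1+x)^{N+a+b}\big((1+y)^a-1\big)
\]
with $a,b\in\mathbb N$ and $a+b\le D$. It is a summand allowed in Lemma~\ref{lem:supply}, with poset an antichain of size $a=O(\sqrt N)$. Write $g_j$ for the coefficient of $x^j$ in $g$, put $\Delta g_j=g_{j+1}-g_j$, and let $\phi$ be the standard normal density.

\begin{lemma}\label{lem:block}
Let $z$ be large. For $|\theta|\le K/10$ and $1\le\rho\le2^{\sqrt z}$ there are a block $g$ and a real $\lambda\in[\rho,2\rho)$ such that
\[
\frac{\sigma^{r+1}}{\lambda Z}\,\Delta^rg_j=\phi^{(r)}\Big(\frac{j-k}{\sigma}-\theta\Big)+o(1)\qquad(0\le r\le m),
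\]
uniformly in $j\in\ZZ$, $\theta$ and $\rho$.
\end{lemma}

\begin{proof}
Let $\tau=\frac12\log_23-\frac23=0.1258\ldots$, and take
\[
a=\lfloor(Kz/2-\theta\sigma)/\tau\rfloor,\qquad b=\lceil D-a\log_23+\log_2\rho\rceil,\qquad\lambda=2^{b-D}3^a.
\]
Then $\lambda\in[\rho,2\rho)$. Since $\sigma\le z$, we have $3Kz\le a\le5Kz$, and hence $b\ge0$ and $a+b\le D-Kz$. The term $(1+x)^{N+a+b}$ has coefficients at most $2^{-Kz}Z$, so it contributes $o(1)$.

The coefficients of $(1+x)^{N+b}(1+2x)^a/(\lambda Z)$ are the probabilities $\pi_j=\Pr(X=j)$, where $X$ is a sum of independent Bernoulli variables, $N+b$ of mean $1/2$ and $a$ of mean $2/3$. The variance of $X$ is $\sigma^2+O(z)$, and its mean is
\[
\bar X=\tfrac12(N+D)-\tau a+O(\sqrt z)=k+\theta\sigma+o(\sigma).
\]
Let $\psi$ be the characteristic function of $(X-\bar X)/\sigma$. For each $t$, the central limit theorem gives $\psi(t)\to e^{-t^2/2}$, uniformly in $\theta$ and $\rho$. Also $|\psi(t)|\le|\cos(t/2\sigma)|^N\le e^{-t^2/2}$ for $|t|\le\pi\sigma$. By Fourier inversion,
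\[
\sigma^{r+1}\Delta^r\pi_j=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\big(\sigma(e^{-\mathrm it/\sigma}-1)\big)^r\,\psi(t)\,e^{-\mathrm it(j-\bar X)/\sigma}\,dt.
\]
By dominated convergence, the product of the first two factors, extended by zero, tends to $(-\mathrm it)^re^{-t^2/2}$ in $L^1(\RR)$. So the right side is $\phi^{(r)}((j-\bar X)/\sigma)+o(1)$, uniformly. The lemma follows because $\phi^{(r)}$ is uniformly continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
For large $H$, the function $f(\xi/H)$ is uniformly close to its convolution with $\phi$. Replacing the convolution by a Riemann sum, we find $\beta_t\ge0$ and $\theta_t\in\RR$ with
\[
\Big|f(\xi/H)-\sum_{t=1}^T\beta_t\,\phi(\xi-\theta_t)\Big|<\varepsilon/2\qquad(\xi\in\RR).
\]
Take $m=0$ and $K\ge10\max_t|\theta_t|$. Let $g^{(t)}$ and $\lambda_t$ be given by Lemma~\ref{lem:block} for $\theta=\theta_t$ and $\rho=1$. For fixed $H'>0$ and large $z$, Lemma~\ref{lem:supply} shows that
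\[
I=(1+x)^{N+D}+\sum_t\lfloor H'\beta_t/\lambda_t\rfloor\,g^{(t)}
\]
is the independence polynomial of a bipartite graph, since the posets have $O(\sqrt N)$ elements in total. The coefficients of the first term are $O(Z/\sigma)$. Hence, uniformly in $j$,
\[
\frac{\sigma}{H'Z}\,I_j=\sum_t\beta_t\,\phi\Big(\frac{j-k}\sigma-\theta_t\Big)+O\Big(\frac{T+1}{H'}\Big)+o(1).
\]
Choose $H'$ and then $z$ large, and take $C=H'Z/\sigma$ and $\varsigma=H\sigma$.
\end{proof}

For part (a) we may assume $m\ge1$. For a polynomial $g$, write $L(g)=(g_k,\dots,g_{k+m})$.

\begin{lemma}\label{lem:greedy}
There is a choice of $K$, depending only on $m$, for which the following holds when $z$ is large. If $\omega\in\RR^{m+1}$ and $|\omega|\le N^{O(1)}Z$, then there is a sum $g$ of $O(\log N)$ blocks such that $\omega-L(g)$ is within $O(Z)$ of a constant vector.
\end{lemma}

\begin{proof}
Define $\Lambda\colon\RR^{m+1}\to\RR^m$ by $\Lambda(\omega)=(\sigma^{r+1}Z^{-1}\Delta^r\omega_0)_{r=1}^m$. Since $\omega_i-\omega_0=\sum_{r\ge1}\binom ir\Delta^r\omega_0$, it suffices to make $\Lambda(\omega-L(g))$ bounded.

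Let $\Phi(\theta)=(\phi^{(r)}(-\theta))_{r=1}^m$. For a unit vector $\eta$, the function $\langle\eta,\Phi(\theta)\rangle$ has integral zero over $\RR$. It is not identically zero, because $\phi^{(r)}/\phi$ is a polynomial of degree $r$. So it is positive somewhere. By compactness of the unit sphere there are $K$ and $\kappa>0$ such that
\[
\max_{|\theta|\le K/10}\langle\eta,\Phi(\theta)\rangle\ge2\kappa\qquad\text{for all unit vectors }\eta.
\]
Put $H=1+\sup|\Phi|$. By Lemma~\ref{lem:block}, for every unit vector $\eta$ and every $1\le\rho\le2^{\sqrt z}$ there is a block $g'$ with $\Lambda(L(g'))=\lambda\zeta$, where $\lambda\in[\rho,2\rho)$, $\langle\eta,\zeta\rangle\ge\kappa$ and $|\zeta|\le H$.

Start with $g=0$, and let $\xi=\Lambda(\omega-L(g))$ be the current error. As long as $|\xi|\ge2H^2/\kappa$, add to $g$ the block for $\eta=\xi/|\xi|$ and $\rho=\kappa|\xi|/(2H^2)$. The new error satisfies
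\[
|\xi-\lambda\zeta|^2\le|\xi|^2-2\lambda\kappa|\xi|+\lambda^2H^2\le|\xi|^2-\lambda\kappa|\xi|\le\Big(1-\frac{\kappa^2}{2H^2}\Big)|\xi|^2.
\]
Initially $|\xi|\le N^{O(1)}$. So $\rho$ stays in the permitted range, and the process stops after $O(\log N)$ steps.
\end{proof}

\subsection{Exact correction}
Fix $K$ as in Lemma~\ref{lem:greedy}. For an integer $d\ge1$, let $\Gamma\subseteq\ZZ^{m+1}$ be the group generated by the vectors
\[
w_j=L\big(x^d(1+x)^{N+j}\big)=\left(\binom{N+j}{k-d+i}\right)_{i=0}^m\qquad(0\le j\le D-d).
\]

\begin{lemma}\label{lem:lattice}
There is a positive integer $\gamma$, depending only on $m$, such that the following hold for each fixed $d$ and all sufficiently large factorials $z$.
\begin{enumerate}
\item[(a)] $L(g)\in\Gamma$ for every $g\in(1+x)^N\ZZ[x]$ of degree at most $N+D$.
\item[(b)] There is a positive integer $C\le N^\gamma Z$ such that $C\ZZ^{m+1}\subseteq\Gamma$, and such that every $\omega\in\Gamma$ with $|\omega|\le N(Z+C)$ can be written as $\sum_j\mu_jw_j$ with integers $|\mu_j|\le N^\gamma$.
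\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $M=N+m$ and $\Omega_t=\big(\binom N{t-m+i}\big)_{i=0}^m$, so that $L(x^j(1+x)^N)=\Omega_{k+m-j}$. Then $\Gamma$ is generated by the $\Omega_t$ with $k+m-D\le t\le k+m-d$. We show by induction on $t$ that $\Omega_t\in\Gamma$ also for $k+m-d<t\le k+m$. Such a $t$ has the form
\[
t=z^2+9Kz-l\qquad\text{with}\quad m+1\le l\le m+d.
\]

The $i$th entry of $\Omega_t/\binom Mt$ is $\frac{N!}{M!}\cdot\frac{t!}{(t-m+i)!}\cdot\frac{(M-t)!}{(M-t-i)!}$. This is a polynomial in $t$ of degree $m$, so its $(m+1)$st difference vanishes. It follows that for any set $T$ of $m+1$ consecutive integers in $[m,N]$,
\begin{equation}\label{eq:extrap}
\Omega_t\in\sum_{t'\in T}\ZZ\cdot\frac{\binom Mt}{\binom M{t'}}\,\Omega_{t'}.
\end{equation}

For $1\le i\le2m+d$ and $t'=z^2+9Kz-i$ we have
\[
\frac{\binom M{t'}}{\binom M{t'-1}}=\frac{z^2+i}{z^2+9Kz-i}=\frac{\nu_i}{\delta_i},\qquad\text{where}\quad\nu_i=\frac{z^2}i+1,\quad\delta_i=\frac{z^2+9Kz}i-1.
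\]
As $z$ is a large factorial, $\nu_i$ and $\delta_i$ are integers. We claim that $\nu=\prod_i\nu_i$ and $\delta=\prod_i\delta_i$ are coprime. A prime $p$ dividing $\nu_i$ and $\delta_{i'}$ divides both $z^2+i$ and $9Kz-i-i'$. It therefore divides the positive integer $81K^2i+(i+i')^2$, which is bounded independently of $z$. But then $pi$ divides $z$, so $\nu_i\equiv1\pmod p$, a contradiction.

Use \eqref{eq:extrap} first with $T=\{t-m-1,\dots,t-1\}$. The vectors $\Omega_{t'}$ lie in $\Gamma$ by induction, and the ratios have denominators dividing $\delta_l\cdots\delta_{l+m}$. So $\delta\,\Omega_t\in\Gamma$.

Now use it with $T=\{M-t-m,\dots,M-t\}$. These indices are $z^2+O(1)$, so the $\Omega_{t'}$ are among the generators of $\Gamma$. Since $\binom M{M-t-i}=\binom M{t+i}$, the ratios have denominators dividing $\nu_{l-m}\cdots\nu_{l-1}$. So $\nu\,\Omega_t\in\Gamma$, and therefore $\Omega_t\in\Gamma$.

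(b) In this part all implied exponents depend only on $m$. The $i$th entry of $w_j$ divided by the $0$th is a polynomial in $j$ of degree exactly $i$. Hence any $m+1$ of the $w_j$ are linearly independent. Changing $i$ or $j$ by one multiplies $\binom{N+j}{k-d+i}$ by a ratio of two positive integers at most $2N$. So any $m+2$ consecutive $w_j$ are a common positive multiple of vectors whose entries are positive integers of size $N^{O(1)}$.

By Cramer's rule, each run of $m+2$ consecutive $w_j$ satisfies an integer relation with coefficients of size $N^{O(1)}$, the last of which is nonzero. These $D-d-m$ \emph{short relations} are independent. By counting dimensions, they span the space of real relations among the $w_j$.

Write the matrix formed by the last $m+1$ vectors $w_j$ as $\lambda Y$, where $\lambda>0$ and $Y$ has positive integer entries of size $N^{O(1)}$. Its entry $\binom{N+D-d}{k-d}$ lies between $Z/N$ and $Z$ for large $z$, because $k=(N+D)/2+O(\sqrt N)$. Hence $C\coloneqq\lambda|\det Y|$ satisfies $N^{-O(1)}Z\le C\le N^{O(1)}Z$. The adjugate of $Y$ expresses $C$ times each standard basis vector as an integer combination of the $w_j$ with coefficients of size $N^{O(1)}$. In particular $C$ is an integer and $C\ZZ^{m+1}\subseteq\Gamma$.

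Finally, let $\omega\in\Gamma$ with $|\omega|\le N(Z+C)$. By the last paragraph, $\sum_j\mu_jw_j=\omega$ has a real solution $\mu'$ with entries of size $N^{O(1)}$. It also has an integer solution $\mu''$. Write $\mu''-\mu'=\sum_i\xi_i\mathbf r_i$ in terms of the short relations $\mathbf r_i$. Then
\[
\mu''-\sum_i\lfloor\xi_i\rfloor\mathbf r_i=\mu'+\sum_i(\xi_i-\lfloor\xi_i\rfloor)\mathbf r_i
\]
is an integer solution with entries of size $N^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\mathbf b=(b_0,\dots,b_m)$ and $\mathbf 1=(1,\dots,1)$. Take $\gamma$ from Lemma~\ref{lem:lattice}, and put $d=3\gamma+1$ and $s=\lfloor N^{1/3}\rfloor$. For large $z$ we have $s^d\ge2N^\gamma$. Take $E$ from Lemma~\ref{lem:digit} and $C$ from Lemma~\ref{lem:lattice}, and set
\[
I^0=(1+x)^{N+D}+\sum_{j=0}^{D-d}(1+x)^{N+j+d}\big(E(y)+N^\gamma y^d\big).
\]
Then $|C\mathbf b-L(I^0)|\le N^{O(1)}Z$. By Lemma~\ref{lem:greedy}, there are a sum $g$ of $O(\log N)$ blocks and an integer multiple $C'$ of $C$ such that
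\[
\omega=C\mathbf b+C'\mathbf 1-L(I^0+g)
\]
has norm $O(Z+C)$. The polynomial $I^0+g$ lies in $(1+x)^N\ZZ[x]$ and has degree at most $N+D$. So Lemma~\ref{lem:lattice} shows that $\omega\in\Gamma$, and that $\omega=\sum_j\mu_jw_j$ with integers $|\mu_j|\le N^\gamma$. Consequently
\[
I=(1+x)^{N+D}+g+\sum_{j=0}^{D-d}(1+x)^{N+j+d}\big(E(y)+(N^\gamma+\mu_j)y^d\big)
\]
satisfies $L(I)=C\mathbf b+C'\mathbf 1$.

Since $0\le N^\gamma+\mu_j\le s^d$, Lemma~\ref{lem:digit} puts $I$ in the form of Lemma~\ref{lem:supply}. The posets have $O(\sqrt N\log N+Ds)=O(N^{5/6})$ elements in total, which is at most $N$ for large $z$. So $I$ is the independence polynomial of a bipartite graph. The entries of $L(I)$ are positive because $I\ge(1+x)^{N+D}$ coefficientwise.
\end{proof}

\section{On the top three coefficients}\label{sec:top}

If $F_{u,v}=I_G$, then $G$ has $c_1$ vertices and $\binom{c_1}2-c_2$ edges. So Theorem~\ref{thm:top} is an analogue of Mantel's theorem on triangle-free graphs. The next lemma takes the place of the fact that, in such a graph, no degree exceeds the independence number.

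\begin{lemma}\label{lem:degree}
Fix $i$. For $u,v\in S_n$ with $u<w\coloneqq us_i\le v$, put $\delta(u,v)=c_1(u,v)-c_1(w,v)$. Then $\delta(u,v)\le\deg F_{u,v}$.
\end{lemma}

\begin{proof}
Let $t=s_j$ be a left descent of $v$, and recall the cases in the proof of Lemma~\ref{lem:mono}. In case (i), $\delta(u,v)$ is $1$ if $w\le tv$ and $0$ otherwise. In case (ii), $\delta(u,v)=\delta(tu,tv)$. In case (iii), lifting gives $w\le tv$ and $tw\le v$. Call $t$ \emph{critical} if case (iii) holds with $tu\le tv$ and $tw\not\le tv$. Then in case (iii), $\delta(u,v)-\delta(u,tv)$ is $1$ if $t$ is critical and $0$ otherwise.

Suppose $t$ is critical. The array $h_{tw,tv}$ agrees with $h_{tu,tv}\ge0$ outside row $i$, and with $h_{w,v}\ge0$ outside column $j$. So $h_{tw,tv}(i,j)<0$, whereas $h_{tw,v}(i,j)$ and $h_{w,tv}(i,j)$ are nonnegative. Each of the two multiplications by $t$ must therefore lower this entry by one, starting from $h_{w,v}(i,j)=1$. This means that $j\in w[i]\setminus v[i]$ and $j+1\in v[i]\setminus w[i]$. Hence
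\begin{equation}\label{eq:crit}
h_{w,v}(i,j)=1,\qquad h_{w,v}(i,j\pm1)=0,\qquad h_{w,tv}(i,j)=0.
\end{equation}

We first show by induction on $\ell(v)$ that
\begin{equation}\label{eq:zero}
w[i]=v[i]\quad\Longrightarrow\quad\delta(u,v)=0.
\end{equation}
Take any left descent $t=s_j$ of $v$. It is not critical, by \eqref{eq:crit}. In case (i), $w[i]=v[i]$ contains $j+1$ but not $j$, so $h_{w,tv}(i,j)=-1$ and $\delta(u,v)=0$. In case (ii) we have $(tw)[i]=(tv)[i]$. In case (iii), $w\le tv<v$ forces $w[i]=(tv)[i]$. Induction applies in both of these cases, proving \eqref{eq:zero}.

We now prove the lemma, again by induction on $\ell(v)$. Suppose some left descent $t$ of $v$ is not critical. In case (i) we have $\delta(u,v)\le\min(1,c_1(u,v))\le\deg F_{u,v}$. In cases (ii) and (iii) induction applies, since $F_{tu,tv}=F_{u,v}$ and $F_{u,tv}\le F_{u,v}$, respectively.

So assume that $s_j$ is critical for every $j$ in $J=\{j:s_jv<v\}$. By \eqref{eq:crit}, no two elements of $J$ are consecutive, so these reflections commute. Write $s_T$ for their product over $T\subseteq J$.

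Let $\{j',\dots,j''\}$ be a maximal interval on which $h_{w,v}(i,\cdot)$ is positive. Then $j'\notin v[i]$ and $j''+1\in v[i]$. So the interval contains some $j$ with $j\notin v[i]$ and $j+1\in v[i]$, and this $j$ lies in $J$. By \eqref{eq:crit}, it follows that $h_{w,v}(i,\cdot)$ is the indicator function of $J$.

Each $s_j$ affects only its own column of $h$. Therefore $w\le s_Jv$, $s_Ju\le s_Jv$, and $w[i]=(s_Jv)[i]$. The left recurrence gives
\[
F_{u,v}=\sum_{T\subseteq J}x^{|T|}F_{s_Tu,\,s_Jv},
\]
and likewise with $w$ in place of $u$. The term $T=J$ shows that $\deg F_{u,v}\ge|J|$. Comparing coefficients of $x$ and using \eqref{eq:zero}, we get $\delta(u,v)\le\delta(u,s_Jv)+|J|=|J|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
For $u\le v$ put $c=c_1(u,v)$, $\alpha=\deg F_{u,v}$ and $e=\binom c2-c_2(u,v)$. We prove by induction on $\ell(v)$ that
\begin{equation}\label{eq:mantel}
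\alpha\le c\qquad\text{and}\qquad0\le e\le\alpha(c-\alpha).
\end{equation}
The case $v=\id$ is trivial. Otherwise choose $s$ with $vs<v$. By \eqref{eq:rec} and induction, we need only treat the case $u<us\le vs$. Then $F_{u,v}=F'+xF''$, where $F'=F_{u,vs}$ and $F''=F_{us,vs}$. Mark the invariants of these polynomials with the corresponding primes.

We have $c=c'+1$ and $e=e'+\delta$, where $\delta=c'-c''$. Lemmas~\ref{lem:mono} and \ref{lem:degree} give $\alpha''\le\alpha'$ and $0\le\delta\le\alpha'$. Thus $e\ge0$ and $\alpha\in\{\alpha',\alpha'+1\}$, so $\alpha\le c$. If $\alpha=\alpha'$, then
\[
e\le\alpha(c-1-\alpha)+\alpha=\alpha(c-\alpha).
\]
If $\alpha=\alpha'+1$, then $c''\ge\alpha''=\alpha-1$. So $\delta\le c-\alpha$, and
\[
e\le(\alpha-1)(c-\alpha)+(c-\alpha)=\alpha(c-\alpha).
\]
This proves \eqref{eq:mantel}.

It follows that $0\le e\le\lfloor c^2/4\rfloor$. These are the stated bounds, because $\binom c2-\lfloor c^2/4\rfloor=\lfloor(c-1)^2/4\rfloor$. Conversely, for $c\ge1$ and each $e$ in this range there is a bipartite graph with $c$ vertices and $e$ edges, and Theorem~\ref{thm:graph} applies. For $c=0$ take $u=v$.
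\end{proof}

\section*{Statement on AI use}
The results, proofs and text of this paper were produced by an AI system. They have not been checked by computer. No proof relies on machine computation; the numerical comparison in Example~\ref{ex:BK} is quoted from \cite{BK}.

\end{document}
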